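# Traces of generic functions in inhomogeneous Besov spaces: every height, every smooth curve, and finite $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rible and Seuret computed the singularity spectrum of horizontal traces of prevalent functions in $\widetilde B^\xi_{\infty,q}$. They assume that $\xi$ is a product of Gibbs capacities, that the height is typical for one of countably many measures, and that the wavelet has a non-vanishing property (R). We remove all three restrictions and treat every $p\in[1,\infty]$. In particular, we prove their conjecture. For $p=\infty$ we determine the Hölder exponent at every point of every smooth submanifold. For all $p$ we compute the spectrum of horizontal traces simultaneously for all ergodic distributions of the height, and we compute the spectrum on almost every affine plane.

## 1. Introduction

### 1.1 Setting

Logarithms are in base 2, and $1/\infty=0$. We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=-\infty$. Let $Q=[0,1]^D$. Let $\mathcal D_j$ be the set of closed dyadic subcubes of $Q$ of side $2^{-j}$, identified with the words of length $j$ over $\{0,1\}^D$. A term $o(j)$ in an estimate over a family of cubes is uniform in the cube.

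An *environment* is a positive function $\xi$ on dyadic cubes with the following property. There are $0<s_1\le s_2$ and a nondecreasing sequence $\kappa_j=2^{o(j)}$ such that
$$
\xi(\lambda)\le C2^{-s_1j},\qquad \kappa_j^{-1}2^{-s_2(i-j)}\le \frac{\xi(\lambda')}{\xi(\lambda)}\le\kappa_j \tag{1}
$$
whenever $\lambda\in\mathcal D_j$, $\lambda'\in\mathcal D_i$, $i\ge j$ and $\lambda'\subset3\lambda$. In particular $\xi(\lambda)\ge c2^{-s_2j}$. By chaining, $3\lambda$ may be replaced by any fixed dilate of $\lambda$, at the cost of a power of $\kappa_j$. Every doubling Hölder capacity with support $Q$ is an environment. Put
$$\underline h_\xi(z)=\liminf_j -\tfrac1j\log\xi(\lambda_j),\qquad z\in\lambda_j\in\mathcal D_j .$$

We call $\xi$ *quasi-Bernoulli* if $\xi(\lambda\lambda')\asymp\xi(\lambda)\xi(\lambda')$ for concatenated words. Gibbs capacities are positive powers of Gibbs measures of periodic Hölder potentials. They and their products are doubling and quasi-Bernoulli [RS1]. For them, any $s_2$ with $\xi(\lambda)\ge c2^{-s_2j}$ works in (1).

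Fix $p,q\in[1,\infty]$ and an integer $N>s_2+D/p$. Fix any real orthonormal tensor-product wavelet system $\phi,(\psi^l)$ of class $C^N$, coming from a multiresolution analysis and supported in $[-K,K]^D$. For $\lambda=2^{-j}(k+Q)$ write $\psi^l_\lambda=\psi^l(2^j\cdot-k)$. As in [BS, RS1], the space $B^\xi_{p,q}$ consists of the functions
$$
f=c\phi+\sum_{j\ge0}\sum_{\lambda\in\mathcal D_j,\,l}c^l_\lambda\psi^l_\lambda
\quad\text{with}\quad
|c|+\Big\|\Big(\big\|(c^l_\lambda/\xi(\lambda))_{\lambda\in\mathcal D_j,\,l}\big\|_{\ell^p}\Big)_j\Big\|_{\ell^q}<\infty .
$$
The Fréchet space $\widetilde B^\xi_{p,q}$ is the intersection, over small $\varepsilon>0$, of the spaces obtained by replacing $\xi(\lambda)$ with $2^{\varepsilon j}\xi(\lambda)$.

**Throughout, $E$ is either $B^\xi_{p,q}$ or $\widetilde B^\xi_{p,q}$.** Its elements are Hölder continuous, point evaluations are continuous on it, and $B^\xi_{p,1}$ embeds continuously in it. A set is *prevalent* [HSY] if it contains a Borel set all of whose translates have full mass for one compactly supported probability measure. Prevalent sets are dense.

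For $z\in M\subset\mathbb R^D$, let $h_{f|M}(z)$ be the supremum of the $h$ for which some polynomial $P$ satisfies $|f(y)-P(y)|=O(|y-z|^h)$ as $y\to z$ in $M$. On a smooth submanifold this is the usual pointwise exponent of the trace. Put
$$\sigma_{f|M}(h)=\dim\{z\in M\cap Q:h_{f|M}(z)=h\}.$$
We write $h_f,\sigma_f$ when $M=\mathbb R^D$. For $D=d+d'$, we write $h_{f_a},\sigma_{f_a}$ when $M=\mathbb R^d\times\{a\}$. Finally, $\tau^*(\alpha)=\inf_t(t\alpha-\tau(t))$.

### 1.2 Previous results

The best known result on traces in these spaces is the main theorem of Rible and Seuret [RS1]. Let $\xi=\mu\times\nu$ be a product of Gibbs capacities. Let $\nu_r$ be the auxiliary Gibbs measures of $\nu$, and let $h^r_\nu$ be the $\nu_r$-almost sure local dimension of $\nu$. Given a *countable* set of parameters $r$, they show that a prevalent $f\in\widetilde B^\xi_{\infty,q}$ satisfies
$$\sigma_{f_a}=\sigma_\mu(\cdot-h_\nu^r)\quad\text{for $\nu_r$-a.e. }a .$$
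They assume a property (R) of the wavelet, which has been checked numerically for the first 45 Daubechies wavelets [RS2]. They conjecture that all real $r$ can be treated at once. They also ask about $p<\infty$, non-product environments and submanifolds.

For classical Besov spaces, Aubry, Maman and Seuret [AMS] found the prevalent spectrum of Lebesgue-almost every trace in a fixed direction, under another hypothesis on the wavelet. They conjectured the same result for almost every plane.

For $f$ itself and Gibbs capacities, Barral and Seuret [BS] found the Baire-generic spectrum for all $p$. Rible [R] found the prevalent spectrum for $p=\infty$ and left $p<\infty$ open.

### 1.3 New results

An *admissible arc from $z$* is a $C^\infty$ map $\gamma:[0,1]\to Q$ such that $\gamma(0)=z$, $\gamma'(0)\neq0$, and $z+t\gamma'(0)\in(0,1)^D$ for small $t>0$. The last condition is automatic at interior points.

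**Theorem A.** *Let $p=\infty$ and let $\xi$ be any environment. A prevalent $f\in E$ satisfies*
$$h_{f|M}(z)=h_f(z)=\underline h_\xi(z)$$
*for every $z\in Q$ and every set $M$ containing an admissible arc from $z$. In particular, this holds at every point of every $C^\infty$ submanifold of $(0,1)^D$ of positive dimension.*

One cannot replace $C^\infty$ by $C^1$ here. If $s_1>1$, then $f$ is $C^1$, and it is constant on its regular level sets.

For a concave $\tau:\mathbb R\to\mathbb R$ and $\delta\ge0$, define
$$
S_{\tau,\delta}(h)=\max\Big\{s\ge0:\ s\le\tau^*\Big(h-\frac{s+\delta}{p}\Big)\Big\},\qquad\max\emptyset=-\infty. \tag{2}
$$
The set in braces is compact, because $\tau^*$ is upper semicontinuous and at most $-\tau(0)$.

Write a cube of $\mathcal D_j$ as a pair $(I,J)$ of words of length $j$ over $\mathcal A=\{0,1\}^d$ and $\mathcal B=\{0,1\}^{d'}$. Set
$$Z_J(t)=\sum_I\xi(I,J)^t,\qquad \tau_J(t)=-\tfrac1{|J|}\log Z_J(t).$$
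Let $a|j$ be the word formed by the first $j$ binary digits of $a$. Let $m$ be a shift-invariant probability on $\mathcal B^{\mathbb N}$, and let $\delta(m)$ be its entropy. We call $a$ *$m$-generic* if each word $J$ has frequency $m(J)$ in the digits of $a$. For quasi-Bernoulli $\xi$ we put (see Lemma 5)
$$\tau_m=\lim_n\sum_{|J|=n}m(J)\,\tau_J,\qquad \tau_\xi(t)=\lim_j-\tfrac1j\log\sum_{\lambda\in\mathcal D_j}\xi(\lambda)^t .$$

**Theorem B.** *Let $1\le p\le\infty$ and let $\xi$ be a quasi-Bernoulli environment, not necessarily a product. There is a prevalent dense $G_\delta$ set $\mathcal G\subset E$ such that every $f\in\mathcal G$ has the following properties.*

1. *$\sigma_f=S_{\tau_\xi,0}$.*
2. *For every ergodic $m$, one has $\sigma_{f_a}=S_{\tau_m,\delta(m)}$ for $m$-a.e. $a\in(0,1)^{d'}$.*
3. *More precisely, this formula holds for every invariant $m$ and every $m$-generic $a\in(0,1)^{d'}$ outside a set $X_f(\delta(m))$. Here $X_f(\delta)$ is a countable union of sets of dimension less than $\delta$, and it is empty if $p=\infty$ or $\delta=0$.*

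For $p<\infty$, exceptional heights cannot be avoided (Remark 8). The next corollary contains the conjecture of [RS1], without property (R).

**Corollary C.** *Let $\xi=\mu\times\nu$ be a product of Gibbs capacities. A prevalent $f\in E$ has the following properties.*

1. *If $p=\infty$, then $\sigma_{f_a}=\sigma_\mu(\cdot-\underline h_\nu(a))$ for **every** $a\in(0,1)^{d'}$.*
2. *For any $p$, for **every** $r\in\mathbb R$, for $\nu_r$-a.e. $a$ and all $h$,*
$$\sigma_{f_a}(h)=\max\Big\{s\ge0:\ s\le\sigma_\mu\Big(h-h^r_\nu-\frac{s+\dim\nu_r}{p}\Big)\Big\}.$$

Planes in a typical direction obey a different law.

**Theorem D.** *In the setting of Theorem B, let $f\in\mathcal G$ and $0<d<D$. For almost every affine $d$-plane $V$ meeting $(0,1)^D$, simultaneously for all $h$,*
$$
\sigma_{f|V}(h)=\begin{cases}\sigma_f(h)-d'&\text{if }\sigma_f(h)>d',\\-\infty&\text{if }\sigma_f(h)<d',\end{cases}
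$$
*and $\sigma_{f|V}(h)\le0$ if $\sigma_f(h)=d'$.*

For example, let $p=\infty$, let $\mu$ be Lebesgue measure and let $\nu$ be multifractal. Then the horizontal traces of a prevalent $f$ are all monofractal, while its trace on almost every plane is multifractal.

The proof also gives the conjecture of [AMS] on the cube, for $p,q\ge1$ and smoothness greater than $D/p$ (Remark 10). In general we do not decide whether the level set is empty when $\sigma_f(h)=d'$. We do not treat environments that violate (1), such as Mandelbrot cascades.

**Sources of ideas.** Saturating functions go back to Jaffard [J]. Beating a union bound with many parameters is due to Hunt [H], and random functions serve as transverse measures in, for example, [BH]. Section 5 uses universal coding [Ry] and the link between coding and dimension [L]. It also uses the large-deviation approach to multifractal measures [BMP]; see [BRS] for related fibrewise spectra of Birkhoff averages. Section 7 combines the Marstrand–Mattila energy method [M] with successive approximation of slices, in the spirit of [SS].

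## 2. A bound valid for every function

Let $h^\sharp_f(z)$ be the supremum of $h_{f\circ\gamma}(0)$ over all admissible arcs from $z$. A polynomial composed with $\gamma$ is smooth. Hence, if $M$ contains an admissible arc from $z$,
$$h_f(z)\le h_{f|M}(z)\le h_f^\sharp(z). \tag{3}$$
If $V$ is an affine subspace of positive dimension meeting $(0,1)^D$, then (3) applies at every $z\in V\cap Q$, both to $M=V$ and to $M=V\cap Q$. Our results therefore hold under either convention at $\partial Q$.

Define
$$\Omega_f(\lambda)=\inf_{\deg P<N}\|f-P\|_{L^\infty(3\lambda)},\qquad R_f(\lambda)=\Omega_f(\lambda)/\xi(\lambda).$$

**Lemma 1.** *Every $f\in E$ satisfies $\|R_f\|_{\ell^p(\mathcal D_j)}\le2^{o(j)}$. Moreover, if $z\in\lambda_j\in\mathcal D_j$ for all $j$, then $h_f(z)\ge\liminf-\frac1j\log\Omega_f(\lambda_j)$.*

*Proof.* Let $f_i$ be the sum of the wavelet terms of generation $i$. Put $\beta(\lambda')=\max_l|c^l_{\lambda'}|/\xi(\lambda')$, so that $\|\beta\|_{\ell^p(\mathcal D_i)}\le2^{o(i)}$. For $\lambda\in\mathcal D_j$, let $\beta_i(\lambda)$ be the largest $\beta(\lambda')$ among the $\lambda'\in\mathcal D_i$ that carry a wavelet whose support meets $3\lambda$.

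For $i\le j$, Taylor's formula and (1) give
$$R_{f_i}(\lambda)\le2^{o(j)}2^{-(N-s_2)(j-i)}\beta_i(\lambda).$$
Each $\lambda'$ is involved for $O(2^{D(j-i)})$ cubes $\lambda$. Since $N>s_2+D/p$, we get $\|R_{f_i}\|_{\ell^p(\mathcal D_j)}\le2^{o(j)}$, uniformly in $i\le j$.

For $j<i\le2Nj/s_1$, (1) gives $R_{f_i}(\lambda)\le2^{o(j)}\beta_i(\lambda)$. Each $\lambda'$ is involved for $O(1)$ cubes $\lambda$, so the same bound holds.

The sum of the remaining $f_i$ has supremum norm $O(2^{-Nj})$, because $\|f_i\|_\infty\le C2^{-s_1i/2}$. Also $\Omega_{c\phi}(\lambda)=O(2^{-Nj})$. These terms contribute $O(2^{-(N-s_2-D/p)j})$. Subadditivity of $R_f$ in $f$ proves the first claim.

For the second, suppose $\Omega_f(\lambda_j)\le C2^{-jh}$, where $h>0$ is not an integer. Let $P_j$ be optimal polynomials, expanded at $z$. Then $|P_{j+1}-P_j|\le C2^{-jh}$ on $B(z,2^{-j-1})$, so their coefficients of degree $k$ differ by $O(2^{-j(h-k)})$. The coefficients of degree $k<h$ converge at this rate, to those of a polynomial $P$. The others are $O(2^{j(k-h)})$. Hence $|f-P|\le C2^{-jh}$ on $B(z,2^{-j})$ for all $j$. ∎

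## 3. Generic irregularity along all arcs

The following lemma replaces property (R).

**Lemma 2.** *There are $L\in\mathbb N$ and $c_0>0$ such that, for all $z\in\mathbb R^D$ and $j\ge0$, one has $|\psi^l(2^iz-k)|\ge c_0$ for some $l$, some $k\in\mathbb Z^D$ and some $i\in[j,j+L)$.*

*Proof.* The function $\Phi(y)=\sum_k\phi(y-k)^2$ is bounded. It is bounded away from zero, by Cauchy–Schwarz and the standard identity $|\sum_k\phi(y-k)|=1$.

Compute the kernel of the orthogonal projection onto the multiresolution space $V_1=V_0\oplus W_0$ in its two orthonormal bases. Both expressions are continuous, so they agree on the diagonal:
$$\sum_{l,k}\psi^l(y-k)^2=2^D\Phi(2y)-\Phi(y).$$
Telescoping gives, for a large $L$ independent of $y$,
$$\sum_{i=0}^{L-1}2^{Di}\sum_{l,k}\psi^l(2^iy-k)^2=2^{DL}\Phi(2^Ly)-\Phi(y)\ge1 .$$
The left side has a bounded number of nonzero terms. Take $y=2^jz$. ∎

A *weight* is a function $w$ on dyadic cubes such that, for all $j\ge1$, $\sum_{\mathcal D_j}w\le1$ and $w\ge c2^{-Dj}$ on $\mathcal D_j$. Given a weight, put $\omega=\xi w^{1/p}$.

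**Proposition 3.** *For every weight $w$ there are open sets $U_j\subset E$ with the following properties.*

1. *The set $\liminf_jU_j$ is prevalent.*
2. *If $f$ lies in infinitely many $U_j$, and $z\in\lambda_j\in\mathcal D_j$ for all $j$, then*
$$h^\sharp_f(z)\le\liminf_{j\to\infty,\ f\in U_j}-\tfrac1j\log\omega(\lambda_j).$$

*Proof.* **Step 1: a random series.** Let $j\ge1$ and $\ell=\lceil\sqrt j\rceil$. For $\lambda\in\mathcal D_j$, let $\mathcal W(\lambda)$ be the set of wavelets $\psi^l_{\lambda'}$ with $\lambda'\in\mathcal D_i$ and $j+2\ell\le i<j+2\ell+L$ whose support meets $3\lambda$. Take independent variables $X_{\lambda,\psi}$, uniform on $[-1,1]$, and set
$$G_j=\sum_{\lambda\in\mathcal D_j}\omega(\lambda)\sum_{\psi\in\mathcal W(\lambda)}X_{\lambda,\psi}\,\psi .$$
We have $\#\mathcal W(\lambda)=2^{O(\ell)}$. Each wavelet lies in $\mathcal W(\lambda)$ for $O(1)$ cubes $\lambda\in\mathcal D_j$. By (1), $\xi(\lambda)/\xi(\lambda')\le2^{o(j)}$ for the cubes concerned. Since $\sum_{\mathcal D_j}w\le1$, it follows that $\|G_j\|_{B^\xi_{p,1}}\le\Lambda_j$ for deterministic numbers $1\le\Lambda_j=2^{o(j)}$.

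Put $a_j=(j^2\Lambda_j)^{-1}=2^{-o(j)}$ and $G=\sum_ja_jG_j$. This series converges in $B^\xi_{p,1}$, uniformly in $(X_{\lambda,\psi})\in[-1,1]^{\mathbb N}$. So $G$ is a continuous function of these variables, and its law has compact support in $E$.

**Step 2: finitely many tests.** Put $t_i=i\,2^{-j-\ell}$ for $1\le i\le(N+1)j^4$. A *$j$-test* is a pair $(\lambda,\Gamma)$ such that:

- $\lambda\in\mathcal D_j$, and $\Gamma:\mathbb R\to\mathbb R^D$ is a polynomial of degree at most $j$ with coefficients in $2^{-j^2}\mathbb Z^D\cap[-j,j]^D$;
- the points $z_i=\Gamma(t_i)$ lie in $3\lambda\cap Q$, at sup-distance greater than $2K2^{-j-2\ell}$ from each other and from $\partial Q$.

There are at most $2^{O(j^3)}$ such tests. For a test and $0\le r<j^4$, put
$$\Delta_rf=\sum_{k=0}^N(-1)^k\binom Nk f(z_{r(N+1)+k+1}).$$
Let $U_j$ be the set of $f$ such that, for every $j$-test,
$$\max_r|\Delta_rf|>\tfrac12c_0a_j\omega(\lambda).$$
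This set is open.

**Step 3: prevalence.** Fix $f\in E$ and a $j$-test. For each $r$, Lemma 2 gives a wavelet $\psi_r$ of generation in $[j+2\ell,j+2\ell+L)$ with $|\psi_r(z_{r(N+1)+1})|\ge c_0$. By the separation conditions, $\psi_r$ is indexed by a subcube of $Q$, belongs to $\mathcal W(\lambda)$, and vanishes at all the other $z_i$.

Condition on all variables except the $X_{\lambda,\psi_r}$. Then
$$\Delta_r(f+G)=C_r+a_j\omega(\lambda)\,\psi_r(z_{r(N+1)+1})\,X_{\lambda,\psi_r}$$
with constants $C_r$. The events $|\Delta_r(f+G)|\le\frac12c_0a_j\omega(\lambda)$ are conditionally independent, and each has probability at most $1/2$. Hence
$$\mathbb P(f+G\notin U_j)\le2^{O(j^3)-j^4}.$$
Assertion 1 follows from the Borel–Cantelli lemma.

**Step 4: arbitrary arcs.** Let $\gamma$ be an admissible arc from $z$, and let $0<h<\min(N,h_{f\circ\gamma}(0))$. Then $f(\gamma(t))=P(t)+O(t^h)$ with $\deg P<N$.

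Let $\eta>0$ be a global Hölder exponent of $f$, and fix an integer $n\ge\max(2,N/\eta)$. Obtain $\Gamma_j$ from the Taylor polynomial of $\gamma$ of degree $n$ at $0$ by rounding its coefficients to $2^{-j^2}\mathbb Z^D$. For large $j$ we have $t_i=o(2^{-j})$, uniformly in $i$, and
$$|\Gamma_j(t_i)-\gamma(t_i)|\le C2^{-nj}.$$
By admissibility, the points $\gamma(t_i)$ are at distance at least $c2^{-j-\ell}$ from each other and from $\partial Q$. So $(\lambda_j,\Gamma_j)$ is a $j$-test for all large $j$.

Differences of order $N$ annihilate $P$. Thus, for large $j$ with $f\in U_j$,
$$\tfrac12c_0a_j\omega(\lambda_j)<\max_r|\Delta_rf|\le C2^{-jh}+C2^{-n\eta j}\le C'2^{-jh}.$$
So $\min(N,h_{f\circ\gamma}(0))$ is at most the liminf in assertion 2. That liminf is at most $s_2+D/p<N$, and assertion 2 follows. ∎

**Proof of Theorem A.** For $p=\infty$ we have $\omega=\xi$. Lemma 1 gives $h_f\ge\underline h_\xi$ on $Q$. For $f\in\liminf U_j$, Proposition 3 gives $h_f^\sharp\le\underline h_\xi$ on $Q$. Apply (3). ∎

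## 4. From pointwise bounds to spectra

For a weight $w$, put $\mathcal G_w=\limsup_jU_j$. This is a prevalent $G_\delta$ set, hence dense. If $f\in\mathcal G_w$ and $z\in\lambda_j\in\mathcal D_j$, then
$$
\liminf_j\frac{-\log\Omega_f(\lambda_j)}j\le h_f(z)\le h^\sharp_f(z)\le\limsup_j\frac{-\log\omega(\lambda_j)}j. \tag{4}
$$
Put
$$A(h)=\{z\in Q:h_f(z)=h_f^\sharp(z)=h\},\qquad A^+(h)=\{z\in Q:h_f(z)\le h\le h^\sharp_f(z)\}.$$
By (3), if a plane $V$ meets $(0,1)^D$, the level set defining $\sigma_{f|V}(h)$ lies between $V\cap A(h)$ and $V\cap A^+(h)$.

**Proposition 4.** *Let $f\in\mathcal G_w$ and let $M\subset Q$ be closed. Let $\mathcal C_j\subset\mathcal D_j$ be covers of $M$ by cubes meeting $M$. Let $\tau:\mathbb R\to\mathbb R$ be concave, and let $\delta\ge0$. Assume that, for every rational $t$:*

- *(a) $\sum_{\lambda\in\mathcal C_j}\xi(\lambda)^t\le2^{-j\tau(t)+o(j)}$;*
- *(b) $\|R_f\|_{\ell^p(\mathcal C_j)}\le2^{-j\delta/p+o(j)}$;*
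- *(c) $w(\lambda)\ge\xi(\lambda)^t\,2^{j(\tau(t)-\delta)-o(j)}$ for $\lambda\in\mathcal C_j$.*

*Then the following hold.*

*(i) $\dim(M\cap A^+(h))\le S_{\tau,\delta}(h)$ for every $h$.*

*(ii) Let $\rho$ be a nonzero finite measure on infinite words, and let $s\ge0$. Suppose that the prefixes $\lambda_j$ of $\rho$-a.e. word lie in $\mathcal C_j$ and satisfy*
$$\xi(\lambda_j)=2^{-j\alpha+o(j)},\qquad\rho(\lambda_j)\le2^{-js+o(j)},\qquad w(\lambda_j)\ge2^{-j(s+\delta)-o(j)},$$
*where $o(j)$ may depend on the word. Put $h=\alpha+(s+\delta)/p$. Then $\rho$-a.e. word represents a point of $M\cap A(h)$, and this set has dimension at least $s$.*

*Proof.* (i) Suppose the set is nonempty, and let $s$ be its dimension. Put $H=h-\delta/p$. For $t>-p$ put
$$r=\frac t{1+t/p},\qquad\Sigma(t)=\frac{tH-\tau(t)}{1+t/p}.$$
Fix $\varepsilon>0$.

Let $t>0$ be rational. By (4), each point of the set lies, for infinitely many $j$, in a cube of $\mathcal C_j$ with $\Omega_f\ge2^{-j(h+\varepsilon)}$. Since $1/r=1/t+1/p$, Hölder's inequality gives
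$$\sum_{\mathcal C_j}\Omega_f^{\,r}\le\Big(\sum_{\mathcal C_j}\xi^t\Big)^{r/t}\|R_f\|^r_{\ell^p(\mathcal C_j)}.$$
By (a) and (b), there are at most $2^{j(\Sigma(t)+r\varepsilon)+o(j)}$ such cubes.

Let $t\in(-p,0)$ be rational. By (4), each point of the set lies, for infinitely many $j$, in a cube of $\mathcal C_j$ with $\omega\le2^{-j(h-\varepsilon)}$. By (c), such a cube satisfies
$$\xi^{1+t/p}\le2^{-j(H+\tau(t)/p-\varepsilon)+o(j)}.$$
Raising this to the power $r<0$ bounds $\xi^t$ from below. By (a), there are at most $2^{j(\Sigma(t)+|r|\varepsilon)+o(j)}$ such cubes.

In both cases, covering the limsup set gives $s\le\Sigma(t)$. By continuity,
$$s(1+t/p)\le tH-\tau(t)\qquad\text{for all real }t\ge-p.$$
If $p=\infty$, this says $s\le\tau^*(h)$, as required.

If $p<\infty$, put $\bar s=\inf_{t>-p}\Sigma(t)\ge s$. The function
$$g(t)=tH-\tau(t)-\bar s(1+t/p)$$
is convex, and it is nonnegative on $[-p,\infty)$. Suppose $g(t_0)<0$ for some $t_0<-p$. Convexity then gives $g(t)\ge c(1+t/p)$ for all $t>-p$, with $c>0$, which contradicts the definition of $\bar s$. So $g\ge0$ on $\mathbb R$, that is, $\bar s\le\tau^*(H-\bar s/p)$. Hence $s\le\bar s\le S_{\tau,\delta}(h)$.

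(ii) Let $p<\infty$. The cubes $\lambda\in\mathcal C_j$ with
$$R_f(\lambda)^p>j^2\rho(\lambda)\sum_{\mathcal C_j}R_f^p$$
have total $\rho$-mass at most $j^{-2}$. By Borel–Cantelli and (b), almost every word satisfies $R_f(\lambda_j)\le2^{-j(s+\delta)/p+o(j)}$. For $p=\infty$ this bound is (b) itself.

So the left side of (4) is at least $h$, and the right side is at most $h$. The point lies in $M$ because $M$ is closed. The dimension bound follows from the mass distribution principle, applied on a set of positive measure where $\rho(\lambda_j)\le C2^{-j(s-\varepsilon)}$ holds uniformly. ∎

## 5. One weight for all heights and all exponents

From now on $\xi$ is quasi-Bernoulli. Fix a splitting $D=d+d'$ with $d\ge1$. We allow $d'=0$; then $\mathcal B$ has one letter, there is one height, and $\tau_m=\tau_\xi$.

The functions $\tau_J$ are concave and uniformly Lipschitz, with $\tau_J(0)=-d$. Pointwise convergence of such functions is therefore locally uniform. Moreover,
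$$\log Z_{JJ'}(t)=\log Z_J(t)+\log Z_{J'}(t)+O(|t|). \tag{5}$$

**Lemma 5.** *Let $a$ be $m$-generic. Then the limit $\tau_m$ exists and $\tau_{a|j}\to\tau_m$. The digits of $a$ can be cut into consecutive words $J_1,J_2,\dots$, of lengths $n_k$, so that*
$$n_k\to\infty,\qquad n_{k+1}=o(n_1+\dots+n_k),\qquad\tau_{J_k}\to\tau_m .$$

*Proof.* Cut $a|j$ into blocks of length $n$, apply (5), and average over the $n$ possible offsets. This gives
$$\tau_{a|j}(t)=\frac1j\sum_{i=0}^{j-n}\tau_{a_{i+1}\dots a_{i+n}}(t)+O(|t|/n)+O_t(n/j).$$
So the upper and lower limits of $\tau_{a|j}(t)$ are both within $C|t|/n$ of $\sum_{|J|=n}m(J)\tau_J(t)$. This proves the first claim.

By local uniform convergence, there are $\varepsilon_j\downarrow0$ with $\varepsilon_j\ge1/j$ such that, for each $t$, $|\tau_{a|j}(t)-\tau_m(t)|\le\varepsilon_j$ for large $j$. Put $n_1=1$, $j_k=n_1+\dots+n_k$ and $n_{k+1}=\lceil j_k\sqrt{\varepsilon_{j_k}}\rceil$. Then $\sqrt{j_k}\le n_{k+1}=o(j_k)$. By (5), for large $k$,
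$$n_{k+1}|\tau_{J_{k+1}}(t)-\tau_m(t)|\le2\varepsilon_{j_k}j_{k+1}+C|t|=o(n_{k+1}).\qquad∎$$

For $b\in\mathbb Z$, put $F(J,b)=\{I\in\mathcal A^{|J|}:\lfloor-\log\xi(I,J)\rfloor=b\}$.

**Lemma 6.** *In the setting of Lemma 5, suppose $\tau_m^*(\alpha)\ge0$. There are integers $b_k=\alpha n_k+o(n_k)$ such that the sets $F(J_k,b_k)$ are nonempty and*
$$\log\#F(J_k,b_k)\ge n_k\tau_m^*(\alpha)-o(n_k).$$

*Proof.* Write $J=J_k$ and $n=n_k$. Cut $J$ into $O(\sqrt n)$ pieces $J^{(r)}$ of length $O(\sqrt n)$, and cut each $I\in\mathcal A^n$ in the same way. Put
$$Y(I)=-\sum_r\log\xi(I^{(r)},J^{(r)})=-\log\xi(I,J)+O(\sqrt n).$$
The smooth concave function $\theta(t)=-\frac1n\log\sum_I2^{-tY(I)}$ tends to $\tau_m$ locally uniformly as $k\to\infty$.

Fix $\varepsilon>0$ and put $T=(d+1)/\varepsilon$. The convex function $t\alpha+\varepsilon|t|-\theta(t)$ equals $d$ at $0$. For large $k$ it exceeds $d$ at $\pm T$, because $\tau_m^*(\alpha)\ge0$. So it has a minimiser $t\in(-T,T)$. At this point $|\theta'(t)-\alpha|\le\varepsilon$ and $t\theta'(t)\ge t\alpha$. Hence
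$$t\theta'(t)-\theta(t)\ge\tau^*_m(\alpha)-o(1).$$

Under the probability $\mathbb P(I)=2^{-tY(I)+n\theta(t)}$, the pieces of $I$ are independent. Thus $Y$ has mean $n\theta'(t)$ and variance $O(n^{3/2})$. By Chebyshev's inequality, the words with $|Y-n\theta'(t)|\le n^{4/5}$ have total probability at least $1/2$ for large $k$. Each has probability at most $2^{-n\tau_m^*(\alpha)+o(n)}$, so there are at least $2^{n\tau_m^*(\alpha)-o(n)}$ of them.

These words lie in $O(n)$ sets $F(J,b)$, all with $|b-\alpha n|\le\varepsilon n+o(n)$. Choose the largest of these sets, and let $\varepsilon\to0$ slowly with $k$. ∎

**A weight for the fibres.** For an integer $e\ge0$, let $F(J,b,e)$ consist of the lexicographically first $2^e$ words of $F(J,b)$, or of all of them if there are fewer. A *code* is a nonempty finite sequence $\mathbf c=((n_i,b_i,e_i))_i$ of integer triples with $n_i\ge1$ and $e_i\ge0$. Its length is $\sum n_i$. Put
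$$\pi(\mathbf c)=\prod_i\frac{c_1}{n_i^2(1+|b_i|)^2(1+e_i)^2},$$
where $c_1>0$ is so small that $\sum_{\mathbf c}\pi(\mathbf c)\le1$. For $|I|=|J|=j$, define
$$v(I,J)=\sum_{\mathbf c\text{ of length }j}\pi(\mathbf c)\prod_i2^{-e_i}\,\mathbf 1\{I^{(i)}\in F(J^{(i)},b_i,e_i)\},$$
where $I$ and $J$ are cut into pieces of lengths $n_i$. Then $\sum_Iv(I,J)\le1$ for every $J$.

If $I\in F(J,b)$, then $Z_J(t)\ge2^{-|t|}\,\#F(J,b)\,\xi(I,J)^t$. The one-term code $(j,b,\lceil\log\#F(J,b)\rceil)$ therefore gives
$$v(I,J)\ge c_t\,j^{-6}\,\xi(I,J)^t/Z_J(t)\qquad(t\in\mathbb R). \tag{6}$$

**Lemma 7.** *Let $a$ be $m$-generic and let $0\le s\le\tau_m^*(\alpha)$. There is a probability $\rho$ on $\mathcal A^{\mathbb N}$ such that, uniformly over the words $I$ of length $j$ with $\rho(I)>0$,*
$$\xi(I,a|j)=2^{-j\alpha+o(j)},\qquad\rho(I)\le2^{-js+o(j)},\qquad v(I,a|j)\ge2^{-js-o(j)}.$$

*Proof.* Take $J_k,n_k,b_k$ from Lemmas 5 and 6. Put
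$$e_k=\min\big(\lfloor sn_k\rfloor,\lfloor\log\#F(J_k,b_k)\rfloor\big)=sn_k+o(n_k).$$
Let $\rho$ be the law of the concatenation of independent uniform elements of the sets $F(J_k,b_k,e_k)$.

A prefix of length $j$ consists of $k=o(j)$ complete blocks and a remainder of length $n'=o(j)$. The first estimate follows from the quasi-Bernoulli property. The second follows from $\rho(I)\le2^{-(e_1+\dots+e_k)}$.

For the third, use the code $((n_i,b_i,e_i))_{i\le k}$. If $n'>0$, append the triple $(n',b',dn')$, where $b'$ is the value of $\lfloor-\log\xi\rfloor$ on the remainder. Since $n_i\to\infty$, we have $\sum_{i\le k}\log(1+n_i)=o(j)$. So this code has $\pi(\mathbf c)\ge2^{-o(j)}$, and its term in $v$ is at least $2^{-js-o(j)}$. ∎

**A weight for the heights.** Enumerate as $(u_i)_{i\ge1}$ the Markov measures on $\mathcal B^{\mathbb N}$, of all finite orders, with uniform initial law and positive rational transition probabilities. Put $u=\sum_i2^{-i}u_i$.

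Let $a$ be $m$-generic, and let $u_i$ have order $n$ and transitions $P$. Then
$$-\tfrac1j\log u_i(a|j)\longrightarrow-\sum_{|J|=n,\ y\in\mathcal B}m(Jy)\log P(y\mid J).$$
The infimum of the right side over $P$ is the conditional entropy of one digit given the preceding $n$. This tends to $\delta(m)$ as $n\to\infty$. Hence
$$u(a|j)\ge2^{-j\delta(m)-o(j)}. \tag{7}$$

Finally, let $w_d(I,J)=u(J)v(I,J)$ for the splitting $D=d+d'$, and define
$$w=\frac1{D+1}\Big(2^{-Dj}+\sum_{d=1}^Dw_d\Big)\ \text{ on }\mathcal D_j,\qquad\mathcal G=\mathcal G_w .$$
This weight depends only on $\xi$.

## 6. Horizontal traces

**Proof of Theorem B.** Fix $f\in\mathcal G$. If $p=\infty$, put $X_f(\delta)=\emptyset$. Otherwise put $W(J)=\sum_IR_f(I,J)^p$ and
$$X_f(\delta)=\Big\{a:\liminf_j-\tfrac1j\log W(a|j)<\delta\Big\}.$$
By Lemma 1, at most $2^{j\delta'+o(j)}$ words of length $j$ have $W(J)\ge2^{-j\delta'}$. The heights with infinitely many such prefixes form a set of dimension at most $\delta'$, which is empty if $\delta'<0$. The set $X_f(\delta)$ is the union of these sets over rational $\delta'<\delta$. So it has the stated size.

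Let $a\in(0,1)^{d'}\setminus X_f(\delta(m))$ be $m$-generic. Apply Proposition 4 with
$$M=[0,1]^d\times\{a\},\quad\mathcal C_j=\{(I,a|j):I\in\mathcal A^j\},\quad\tau=\tau_m,\quad\delta=\delta(m).$$
Hypothesis (a) is Lemma 5. Hypothesis (b) holds by the choice of $a$, or by Lemma 1 if $p=\infty$. Hypothesis (c) follows from (6) and (7). Thus $\sigma_{f_a}\le S_{\tau_m,\delta}$.

Conversely, suppose $s=S_{\tau_m,\delta}(h)\ge0$. Put $\alpha=h-(s+\delta)/p$, so that $s\le\tau_m^*(\alpha)$. By (7), the measure of Lemma 7, placed on the fibre over $a$, satisfies the hypotheses of Proposition 4(ii). Hence $\sigma_{f_a}(h)\ge s$. This proves assertion 3. The case $d'=0$ of the same argument proves assertion 1.

Let $m$ be ergodic with entropy $\delta$. Almost every $a$ is $m$-generic, by Birkhoff's theorem. It remains to show $m(X_f(\delta))=0$ when $p<\infty$. Fix $\delta'<\delta$. By the Shannon–McMillan–Breiman theorem, almost every $a$ has $m(a|j)\le2^{-j(\delta+\delta')/2}$ for large $j$. The words of length $j$ that satisfy this bound and have $W(J)\ge2^{-j\delta'}$ carry total mass at most $2^{-j(\delta-\delta')/2+o(j)}$. Borel–Cantelli gives $m(X_f(\delta))=0$, and assertion 2 follows. ∎

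**Proof of Corollary C.** 1. Let $\alpha_j(x)=-\frac1j\log\mu(x|j)$ and $\beta_j=-\frac1j\log\nu(a|j)$. By Theorem A, the exponent of $f_a$ at $x$ is $\liminf(\alpha_j(x)+\beta_j)$. Put $\alpha=h-\underline h_\nu(a)$. The level set of $h$ then lies between
$$\{x:\lim\alpha_j(x)=\alpha\}\quad\text{and}\quad\{x:\liminf\alpha_j(x)\le\alpha\le\limsup\alpha_j(x)\}.$$
The first set has dimension $\sigma_\mu(\alpha)=\tau_\mu^*(\alpha)$, by the multifractal formalism for Gibbs capacities [BMP, RS1].

Fix $t\in\mathbb R$ and $\varepsilon>0$. A point of the second set has $\mu(x|j)^t\ge2^{-j(t\alpha+\varepsilon)}$ infinitely often. At most $2^{j(t\alpha-\tau_\mu(t)+\varepsilon)+o(j)}$ cubes satisfy this inequality. So the second set has dimension at most $\tau_\mu^*(\alpha)$, and it is empty if $\tau_\mu^*(\alpha)<0$.

2. Each $\nu_r$ is equivalent to a fully supported ergodic measure $m_r$ of entropy $\dim\nu_r$, namely the equilibrium state of its potential [B]. In particular, it gives no mass to the boundary of the cube. Since $Z_J(t)=\nu(J)^t\sum_I\mu(I)^t$, Lemma 5 gives $\tau_{m_r}(t)=\tau_\mu(t)+th^r_\nu$. Thus $\tau_{m_r}^*=\sigma_\mu(\cdot-h_\nu^r)$, and Theorem B applies to all $r$ at once. ∎

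**Remark 8.** Let $p<\infty$. Fix an $m$-generic height $a_0\in(0,1)^{d'}$ with $\delta(m)>0$. Replace $u$ by its average with the Dirac mass at $a_0$. The proof above then applies at $a_0$ with $\delta=0$. So a prevalent $f$ has $\sigma_{f_{a_0}}=S_{\tau_m,0}$, which differs from $S_{\tau_m,\delta(m)}$ by a shift of $\delta(m)/p$. The exceptional set in Theorem B therefore cannot be omitted.

## 7. Almost every plane

Let $dV$ be the motion-invariant measure on affine $d$-planes, and let $d'=D-d\ge1$. Write $V=V_0+y$ with $V_0$ linear and $y\in V_0^\perp$. Fubini's theorem and polar coordinates give the classical identity
$$\int\Big(\int_Vg\,d\mathcal H^d\Big)^2dV=c\iint\frac{g(z)g(z')}{|z-z'|^{d'}}\,dz\,dz' \tag{8}$$
for bounded, compactly supported Borel functions $g$.

Let $P$ be a probability vector on $\mathcal D_j$, with $j\ge1$, extended additively to coarser cubes. Let $g_P$ be the density equal to $2^{Dj}P(\lambda)$ on each $\lambda\in\mathcal D_j$. Let $P^-$ be the induced vector on $\mathcal D_{j-1}$. For $0\le i\le j$, put
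$$
Y_i(P,V)=\sum_{\lambda\in\mathcal D_i}\Big(\int_{V\cap\lambda}g\,d\mathcal H^d\Big)^2,\qquad
g=\begin{cases}g_P-g_{P^-}&\text{if }i<j,\\ g_P&\text{if }i=j.\end{cases}
$$

**Lemma 9.** *Let $\beta>0$ and $0<\eta<\min(1,\beta)$. Suppose that $P(\lambda)\le C_02^{-k(d'+\beta)}$ for all $\lambda\in\mathcal D_k$ and $k\le j$. Then*
$$\int Y_i(P,V)\,dV\le CC_0\,2^{-\beta i-\eta(j-i)},$$
*where $C$ does not depend on $P$, $i$ or $j$.*

*Proof.* If $i=j$, then (8) bounds the integral by $C2^{jd'}\sum_{\mathcal D_j}P(\lambda)^2\le CC_02^{-\beta j}$.

Let $i<j$. On each $\chi\in\mathcal D_{j-1}$, the function $g$ has mean zero and satisfies $|g|\le2^{Dj}P(\chi)$. A pair $\chi,\chi'\in\mathcal D_{j-1}$ with centres at distance $r$ contributes to the right side of (8) at most
$$CP(\chi)P(\chi')\,2^{-j}(r+2^{-j})^{-d'-1}.$$
For equal or adjacent cubes this follows from the local integrability of the kernel. For the other pairs it follows from the zero mean and the mean value theorem.

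Fix $\chi$. Sum over the $\chi'$ lying in the same cube of $\mathcal D_i$, grouped according to $r+2^{-j}\asymp2^{-k}$ with $i\le k\le j$. Then sum over $\chi$. The total is at most
$$CC_0\sum_{k=i}^j2^{-\beta k-(j-k)}\le C'C_0\,2^{-\beta i-\eta(j-i)}.\qquad∎$$

**Proof of Theorem D.** *Upper bound.* Fix $f\in\mathcal G$. Let $M=V\cap Q$, and let $\mathcal C_j$ be the set of cubes of $\mathcal D_j$ that meet $V$. The planes meeting a given cube of $\mathcal D_j$ have measure $O(2^{-jd'})$. So for any fixed $\Psi\ge0$, Markov's inequality and Borel–Cantelli give, for almost every $V$ and all large $j$,
$$\sum_{\mathcal C_j}\Psi\le j^22^{-jd'}\sum_{\mathcal D_j}\Psi .$$
Apply this to $\Psi=\xi^t$ for rational $t$, and to $\Psi=R_f^p$ if $p<\infty$. With Lemma 1, this gives (a) and (b) of Proposition 4 for $\tau=\tau_\xi+d'$ and $\delta=d'$. Hypothesis (c) is (6) for the trivial splitting $D=D+0$.

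By (2) and Theorem B(1), $S_{\tau_\xi+d',d'}(h)$ equals $\sigma_f(h)-d'$ when this is nonnegative, and $-\infty$ otherwise. This proves all the upper bounds.

*A null set independent of $h$.* In the rest of the proof, Section 5 is used with the trivial splitting. The sets $F(J,b,e)$ are then sets of words over $\{0,1\}^D$, determined by $(|J|,b,e)$.

Let $0\le n\le j$, and let $\mathbf c$ be a code of length at least $j$ whose sets $F$ are all nonempty. Choose $n$ independent uniform letters, followed by independent uniform words from these sets, and keep the first $j$ letters. This defines a probability vector on $\mathcal D_j$.

Let $\mathcal P_j$ be the countable set of vectors obtained in this way. Let $\pi_j(P)$ be the sum of $\pi(\mathbf c)/(j+1)$ over the pairs $(n,\mathbf c)$ that produce $P$. Then $\sum_P\pi_j(P)\le1$. The function
$$V\mapsto\sum_{j\ge1}j^{-3}\sum_{i=0}^j\sum_{P\in\mathcal P_j}\pi_j(P)\frac{Y_i(P,V)}{\int Y_i(P,V')\,dV'}$$
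is integrable, where terms with zero denominator are omitted. So for almost every $V$ there is $C_V$ such that
$$Y_i(P,V)\le\frac{C_V\,j^3}{\pi_j(P)}\int Y_i(P,V')\,dV'\qquad\text{for all }j,\ i\le j,\ P\in\mathcal P_j. \tag{9}$$
Fix a plane $V$ that satisfies (9), (a) and (b), meets $(0,1)^D$, and lies in no dyadic coordinate hyperplane.

*Lower bound.* Suppose $s=\sigma_f(h)>d'$, and put $\alpha=h-s/p$. Then $s\le\tau_\xi^*(\alpha)\le D$. Let $\rho$ be the measure of Lemma 7 for $(\alpha,s)$. Let $\rho_n$ be obtained from $\rho$ by prefixing $n$ independent uniform letters, and let $P_{n,j}$ be its restriction to $\mathcal D_j$. Two facts hold uniformly in $n$.

- We have $P_{n,j}\in\mathcal P_j$ and $\pi_j(P_{n,j})\ge2^{-o(j)}$. To see this, use $\min(n,j)$ uniform letters and the shortest initial part of $((n_k,b_k,e_k))_k$ of length at least $j$.
- For each $\beta\in(0,s-d')$, the hypothesis of Lemma 9 holds for all the $P_{n,j}$ with one constant $C_0$. This follows from Lemma 7 and $s\le D$.

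Put
$$\zeta_j(\lambda)=\int_{V\cap\lambda}g_{P_{n,j}}\,d\mathcal H^d .$$
This is additive on dyadic cubes, since $V$ meets their faces in $\mathcal H^d$-null sets. Let $0<\varepsilon<\eta<\min(1,\beta)$. By (9) and Lemma 9,
$$
\|\zeta_i\|^2_{\ell^2(\mathcal D_i)}\le C2^{-(\beta-\varepsilon)i},\qquad
\|\zeta_j-\zeta_{j-1}\|^2_{\ell^2(\mathcal D_i)}\le C2^{-(\beta-\varepsilon)i-(\eta-\varepsilon)(j-i)}\quad(j>i),
$$
with $C$ independent of $n$, $i$ and $j$.

Hence $\zeta_j(\lambda)$ converges for every $\lambda$. The limit is additive and nonnegative, so it defines a finite measure $\zeta$ on infinite words. This measure does not depend on $\beta$ or $\varepsilon$, so
$$\sum_{\lambda\in\mathcal D_i}\zeta(\lambda)^2\le2^{-i(s-d')+o(i)}. \tag{10}$$
The vector $P_{n,n}$ is uniform, so $\zeta_n(Q)=\mathcal H^d(V\cap Q)>0$. The case $i=0$ of the estimate above gives
$$|\zeta(Q)-\mathcal H^d(V\cap Q)|\le C2^{-(\eta-\varepsilon)n/2}.$$
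Fix $n$ so large that $\zeta\neq0$.

By (10), Markov's inequality and Borel–Cantelli, $\zeta$-a.e. word has $\zeta(\lambda_j)\le2^{-j(s-d')+o(j)}$. If $\zeta(\lambda)>0$, then $\lambda$ meets $V$ and $\rho_n(\lambda)>0$. Thus, for $\zeta$-a.e. word, Lemma 7 gives
$$\xi(\lambda_j)=2^{-j\alpha+o(j)},\qquad w(\lambda_j)\ge2^{-js-o(j)}.$$
Indeed, the first $n$ letters change $\xi$ by a bounded factor, and they cost one extra triple in the code.

Proposition 4(ii), with $s-d'$ in place of $s$ and with $\delta=d'$, now gives $\sigma_{f|V}(h)\ge s-d'$. ∎

**Remark 10 (classical Besov spaces).** Let $p<\infty$ and $\xi(\lambda)=2^{-j(s_0-D/p)}$ with $s_0>D/p$, so that $B^\xi_{p,q}=B^{s_0}_{p,q}$. For $f\in\mathcal G$ and almost every $V$ meeting $(0,1)^D$, Theorem D gives $\sigma_{f|V}(h)=d+p(h-s_0)$ on $(s_0-d/p,s_0]$. It gives $-\infty$ outside the closure of this interval.

The left endpoint is also attained. Almost every such $V$ contains a point of $(0,1)^D$ whose last $d$ coordinates are rational. These coordinates are generic for a measure of zero entropy. By (6) with $t=0$ and (7), for the splitting $D=d'+d$, we have $w(\lambda_j)\ge2^{-jd'-o(j)}$ at that point. Proposition 4(ii), applied to the Dirac mass, shows that the exponent there is $s_0-d/p$.

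Applied to $\mathcal H^d|_{V\cap Q}$, Proposition 4(ii) shows that the exponent is $s_0$ almost everywhere on $V\cap Q$. Together these are the assertions conjectured in [AMS], on the cube and in this range of parameters.
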